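\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Determinism at Finite Energy:\\ The Reach of Bohmian Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

My subject is a gap between what is claimed for Bohmian mechanics and what
has been proved about it. The claim, which Goldstein \cite{G} presses against
von Neumann and the Copenhagen school, is that quantum theory becomes
deterministic once particle positions are added to the wave function. This
presupposes that the equation of motion for the positions determines them.
For wave functions that are not smooth, the literature is discouraging:
\begin{quotation}\noindent
\dots\ the general existence theory for first order ODEs with velocity vector
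fields that are not Lipschitz but only in some Sobolev space \dots\ does not
apply to Bohmian trajectories. \cite{TT}
\end{quotation}
and, concerning the domain $D_h$ of the Hamiltonian,
\begin{quotation}\noindent
Therefore some stronger restriction of initial data than $\Psi_0\in D_h$ is
needed in order to supply the state evolution \dots\ with Bohm's amendment.
\cite{GP}
\end{quotation}
Hall \cite{Hall} has argued on related grounds that trajectory theories are
formally incomplete.

I shall prove that finite energy is enough. Every finite-energy state has a
unique deterministic flow that transports $|\psi|^2$, in any dimension, with
spin and magnetic fields, and with no smoothness of the potential. I shall
also show that determinism can fail when the time integral of the kinetic
energy diverges only logarithmically.

In units with $\hbar=1$, and with the masses absorbed into the coordinates,
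Bohm's theory \cite{Bohm} consists of the equations
\begin{equation}\label{bohm}
i\partial_t\psi=-\tfrac12D^2\psi+V\psi,\qquad \dot X_t=v(t,X_t).
\end{equation}
Here $\psi_t\in L^2(\R^d;\mathbb C^\nu)$ is normalized, $D=\nabla-iA$, the
potential $V$ is Hermitian, and
\[
\rho=|\psi|^2,\qquad j=\im\psi^*D\psi,\qquad v=j/\rho,
\]
with $v=0$ where $\rho=0$. The derivation of the quantum formalism from these
equations \cite{DGZ} starts from a flow that carries $\rho_0$ to $\rho_t$.

Such a flow was first constructed in 1995 by Berndl, D\"urr, Goldstein,
Peruzzi and Zangh\`\i\ \cite{BDGPZ}. Teufel and Tumulka \cite{TT} simplified
the proof and included spin and magnetic fields. To my knowledge these remain
the best general results. They take $V$ smooth off a thin singular set, and
$\psi_0$ in the domain of \emph{every} power of the Hamiltonian. This
excludes even a Gaussian wave packet in the hydrogen atom. In one dimension
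one can go further by defining trajectories as quantiles of $\rho_t$
\cite{BDGPZ,GP}, but that device uses the ordering of the line. In general,
Gr\"ubl and Penz suggested approximating $\psi_0$ by smooth states, and
remarked:
\begin{quotation}\noindent
We do not know whether it has actually been either disproven or proven that
the sequence of evolutions does converge to a limit \dots\ \cite{GP}
\end{quotation}

The theory of rough vector fields \cite{DL,Amb,CDL,BC,BB} does not close the
gap, as Markowich, Paul and Sparber also observed \cite{MPS}. It asks that
$\nabla v$ be a function, a measure, or a singular integral of an integrable
function, and that compression be controlled. At finite energy $\nabla\psi$
is merely square integrable, and $\rho$ may vanish or be unbounded. Nelson's
stochastic mechanics has been better off since 1984, when Carlen \cite{Carlen}
constructed its diffusions under a finite-action condition alone. What
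follows is a deterministic counterpart of his theorem.

\medskip
Very little of the Schr\"odinger equation will be needed. Fix $T<\infty$. Let
$\rho_t$, $0\le t\le T$, be probability densities on $\R^d$, continuous in $t$
against bounded continuous functions. Let $v$ be a Borel vector field with
$\int_0^T\!\int\rho|v|^2<\infty$, and suppose that $j=\rho v$ satisfies
\begin{equation}\label{cont}
\partial_t\rho+\dv j=0
\end{equation}
in distributions. Call $(\rho,v)$ a \emph{finite-energy current} if, for
almost every $t$, the distributions $\nabla\rho$ and
$\omega_{ab}=\partial_aj_b-\partial_bj_a$ are functions obeying
\begin{equation}\label{hyp}
|\nabla\rho|^2+|j|^2\le\rho^2g,\qquad |\omega_{ab}|\le\rho g,
\end{equation}
where $g\ge0$ is Borel and $\rho g$ is integrable over bounded subsets of
$[0,T]\times\R^d$.

A \emph{Bohmian process} is a random absolutely continuous path $X$ such that
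$\dot X_t=v(t,X_t)$ for almost every $t$, and such that the law of $X_t$ is at
most $C\rho_t\,dx$ for all $t$ and some constant $C$. It is \emph{equivariant}
if that law equals $\rho_t\,dx$. Since $v$ is only defined almost everywhere,
some condition on the laws is unavoidable. This one makes the notion
independent of the representative of $v$. Nothing in the definition prevents
a Bohmian process from making random choices along the way.

\begin{theorem}\label{main}
For every finite-energy current there is a Borel map
$\Phi:\R^d\to C([0,T];\R^d)$, with $\Phi_0(x)=x$, such that:
\begin{enumerate}
\item[(a)] if $X_0$ has density $\rho_0$, then $\Phi(X_0)$ is an equivariant
Bohmian process;
\item[(b)] every Bohmian process satisfies $X=\Phi(X_0)$ almost surely;
\item[(c)] each $\Phi_t:(\R^d,\rho_0\,dx)\to(\R^d,\rho_t\,dx)$ is invertible
up to null sets.
\end{enumerate}
\end{theorem}

For the application, let $\Lambda\subset\R^d$ be open and let $A$ be a locally
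Lipschitz real vector field on $\R^d$. Let $V=V_+-V_-$, where $V_\pm$ are
measurable, with nonnegative Hermitian matrices as values. Assume that $V_+$
is locally integrable in $\Lambda$ and that, for some $a<1$ and $b<\infty$,
\[
\langle\varphi,V_-\varphi\rangle\le\tfrac a2\|D\varphi\|^2+b\|\varphi\|^2
\qquad(\varphi\in C_c^\infty(\Lambda;\mathbb C^\nu)).
\]
Let $H$ be the operator defined by the closure of the form
$\frac12\|D\varphi\|^2+\langle\varphi,V\varphi\rangle$. Its form domain is the
set of states of \emph{finite energy}; we extend them by zero outside
$\Lambda$. This class includes all atomic and molecular Coulomb Hamiltonians
(by Hardy's inequality), confining and discontinuous potentials, hard walls of
any shape, and the Pauli term of a bounded magnetic field.

\begin{theorem}\label{quantum}
\begin{enumerate}
\item[(a)] Let $\psi\in C([0,T];L^2)$ be normalized, and let $A$, which here
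may depend on time, be locally bounded together with $\nabla_xA$. If
\eqref{cont} holds and
\begin{equation}\label{action}
\int_0^T\|D\psi_t\|^2\,dt<\infty,
\end{equation}
then $(\rho,v)$ is a finite-energy current.
\item[(b)] For $H$ as above and every normalized $\psi_0$ of finite energy,
Theorem~\ref{main} applies to $\psi_t=e^{-itH}\psi_0$ on every bounded time
interval. The Bohmian flow thus exists and is unique for all times.
\item[(c)] If normalized states $\psi_0^k$ of uniformly bounded energy
converge to $\psi_0$ in $L^2$, then their flows satisfy
$\sup_{0\le t\le T}|\Phi_t^k-\Phi_t|\to0$ in $\rho_0$-probability.
\end{enumerate}
\end{theorem}

Where the classical flows of \cite{BDGPZ,TT} are available, they coincide with
$\Phi$ by Theorem~\ref{main}(b). Part (c) answers the question of Gr\"ubl and
Penz for approximations of bounded energy, such as spectral cutoffs of
$\psi_0$: the flows converge, and the limit does not depend on the
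approximation.

Condition \eqref{action} is sharp, both in time integrability and in the
number of derivatives.

\begin{theorem}\label{sharp}
Let $d=2$, $\nu=5$ and $A=0$. There are $T>0$, a Hermitian potential $V(t,x)$
that is smooth and bounded on $[\varepsilon,T]\times\R^2$ for every
$\varepsilon>0$, and a normalized $\psi\in C([0,T];L^2)$ with $\psi_0$ smooth,
solving the Schr\"odinger equation for $t>0$, with the following property.
There is exactly one law of an equivariant Bohmian process, and under it $X_T$
is not a function of $X_0$. One can arrange either that
$\|\nabla\psi_t\|^2\le C/t$, or that $\psi\in C([0,T];H^s)$ for every $s<1$.
\end{theorem}

How can a velocity field with no derivative produce a deterministic motion?
At short wavelengths the current has a rotational part and a gradient part.
The first is controlled by its curl, which is quadratic in $D\psi$ and hence
integrable. The second is, by \eqref{cont}, a \emph{time derivative}, so it
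shakes the particles back and forth without carrying them far. We shall find
that doubling the distance between two trajectories, at distance $2^{-m}$, has
a cost of order $1/m$. Trajectories that start together would have to pay for
infinitely many doublings, and they cannot.

Several ingredients are borrowed. The coupling of two solutions is from
Ambrosio's theory \cite{Amb,AGS}. Measuring separation on a logarithmic scale
is due to Crippa and De Lellis \cite{CDL}, and the use of uniform
integrability at the $L^1$ endpoint to Bouchut and Crippa \cite{BC}. That
oscillation along a path can replace spatial regularity is known from random
settings \cite{CG,CHR}. Lemma~\ref{young} is an endpoint form of Young's
integration estimate \cite{Young}, in the spirit of the $U^2$--$V^2$ duality
of \cite{HHK}. The new steps are the identity of Lemma~\ref{identity} and its
use in Lemma~\ref{double}.

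\medskip
Theorem~\ref{main} reduces to one assertion:
\begin{quotation}\noindent
(U) Two Bohmian processes $X,Y$ on the same probability space, with
$X_0=Y_0$, coincide almost surely.
\end{quotation}
Indeed, the superposition principle \cite[Theorem 8.2.1]{AGS} states that a
narrowly continuous probability solution of \eqref{cont} with
$\int_0^T\!\int\rho|v|^2<\infty$ is the family of time marginals of a
probability measure on absolutely continuous integral curves of $v$. So an
equivariant Bohmian process exists. Apply (U) to two copies that have the same
starting point and are conditionally independent given that point. The
conditional law of the path must then be a point mass, which defines $\Phi$
and gives (a). Applying (U) to $X$ and $\Phi(X_0)$ gives (b). Applying (b) to
the time-reversed current on $[0,t]$ gives (c).

To prove (U), we first make $\rho g$ globally integrable. Take smooth cutoffs
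$\chi_l$ with compact support, equal to $1$ on $|x|\le l$, with
$0\le\chi_l\le1$ and $|\nabla\chi_l|\le1$. Put $\chi=\sum c_l\chi_l$, with
$c_l>0$ decreasing so fast that $\sum c_l<\infty$ and
$\int_0^T\!\int\chi^2\rho g<\infty$. Keep $v$, and replace $\rho$ by
$\chi^2\rho$ and $g$ by $8(g+|\nabla\chi|^2/\chi^2)$. Then \eqref{hyp} still
holds, each $\rho_t$ has positive and uniformly bounded mass, and
\begin{equation}\label{global}
\int_0^T\!\!\int\rho g<\infty,\qquad
\partial_t\rho+\dv j=\rho h,\qquad |h|\le g,
\end{equation}
where $h=2v\cdot\nabla\chi/\chi$. Every path is bounded, so it suffices to
prove (U) conditionally on both paths staying in a large ball. The conditioned
processes have laws at most $C\rho_t\,dx$ for the new $\rho$. We work in this
setting until (U) is proved. Constants depend only on $d$, $T$ and, when
expectations are taken, the constant in this bound on the laws.

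Next we choose a way of averaging. Let $\lambda_n=2^{-n}$ for $n\ge0$, and let
$L=d+3$. Let $\Gamma_\lambda$ be the kernel of $(1-\lambda^2\Delta)^{-1}$,
which is a mixture of centered Gaussians. Put
\[
P_n=\Gamma_{\lambda_n}*\Gamma_{\lambda_{n+1}}*\cdots,\qquad
K_n=\Gamma_{\lambda_n}*\cdots*\Gamma_{\lambda_{n+L-1}}.
\]
The infinite convolution converges because the variances are summable. The
$P_n$ are rescalings of one even, positive probability density. Its Fourier
transform decays faster than any power, so all its derivatives are bounded.
We have
\begin{equation}\label{kernel}
P_{n+1}=(1-\lambda_n^2\Delta)P_n,\qquad P_n=K_n*P_{n+L},
\end{equation}
and
\begin{equation}\label{harnack}
|\nabla^pK_n|\le C\lambda_n^{-p}K_n\qquad(p=1,2).
\end{equation}
To check \eqref{harnack}, scale to $n=0$. The kernel $K_0$ is positive and
$C^2$, which settles bounded $x$. By partial fractions it is a linear
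combination of $\Gamma_{\lambda_0},\dots,\Gamma_{\lambda_{L-1}}$ in which
$\Gamma_1$ has a positive coefficient. For $|x|\ge1$, the standard Bessel
asymptotics show that $\Gamma_1$ is comparable to $|x|^{(1-d)/2}e^{-|x|}$ and
that its first two derivatives are $O(\Gamma_1)$. The other terms and their
derivatives are $O(e^{-2|x|})$. This settles large $x$.

Write $u=\nabla\rho/\rho$ and $U=(u,v)$, so that $|U|^2\le g$ where $\rho>0$.
Define
\[
\rho_n=P_n*\rho,\qquad M_nf=\frac{P_n*(\rho f)}{\rho_n},\qquad
U_n=(u_n,v_n)=M_nU,\qquad g_n=M_ng.
\]
Then $u_n=\nabla\log\rho_n$ and $\rho_nv_n=P_n*j$. Define also the local
variance
\[
\sigma_n^2(x)=\min_{c\in\R^{2d}}
\frac{K_n*\bigl(\rho_{n+L}|U_{n+L}-c|^2\bigr)(x)}{\rho_n(x)}.
\]
Call $f\ge0$ \emph{$n$-steady} if $f(x)\le Cf(y)$ whenever
$|x-y|\le\lambda_n$.

\begin{lemma}\label{averages}
For almost every $t$, the functions $g_n$ and $\sigma_n$ are $n$-steady, and
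for $p=1,2$ and $f\in L^1(\rho_t\,dx)$,
\begin{gather}
|U_n|^2\le g_n,\qquad \sigma_n^2\le g_n,\qquad \lambda_n|u_n|\le C,
\label{point}\\
\lambda_n^p|\nabla^pU_n|\le C\sigma_n,\qquad
\lambda_n^p|\nabla^pM_nf|\le CM_n|f|,\label{deriv}\\
\int\rho\,M_n|f|\le C\int\rho|f|,\qquad
\sum_{n\ge0}\int\rho\,\sigma_n^2\le C\int\rho g.\label{square}
\end{gather}
Moreover $\int_0^T\!\int\rho|v_n-v|\to0$.
\end{lemma}

\begin{proof}
By \eqref{harnack}, $K_n*\varphi$ is $n$-steady for every integrable
$\varphi\ge0$, with a constant independent of $\varphi$. By \eqref{kernel},
the same then holds for $\rho_n$, $M_n|f|$ and $\sigma_n$. Also by
\eqref{harnack}, $\lambda_n|u_n|\le C$ and, for any integrable $\varphi$,
\[
\lambda_n^p\Bigl|\nabla^p\frac{K_n*\varphi}{\rho_n}\Bigr|
\le C\,\frac{K_n*|\varphi|}{\rho_n}.
\]
The choice $\varphi=P_{n+L}*(\rho f)$ gives the second bound in
\eqref{deriv}. The choice $\varphi=\rho_{n+L}(U_{n+L}-c)$ makes the quotient
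equal to $U_n-c$. Cauchy--Schwarz and minimization over $c$ give the first.

Jensen's inequality gives $|U_n|^2\le g_n$. The minimum defining
$\sigma_n(x)$ is attained at $c=U_n(x)$, so
\[
\rho_n\sigma_n^2=K_n*\bigl(\rho_{n+L}|U_{n+L}|^2\bigr)-\rho_n|U_n|^2.
\]
Hence $\sigma_n^2\le g_n$. Furthermore
$\int\rho_n\sigma_n^2=e_{n+L}-e_n$, where $e_n=\int\rho_n|U_n|^2$ lies between
$0$ and $\int\rho g$. The sum telescopes, and
$\sum_n\int\rho_n\sigma_n^2\le L\int\rho g$.

If $F$ is $n$-steady, then $F\le CP_n*F$, because $P_n$ gives a fixed positive
mass to $|x|\le\lambda_n$. Thus $\int\rho F\le C\int\rho_nF$. Taking
$F=M_n|f|$ and $F=\sigma_n^2$ proves \eqref{square}.

Finally, for bounded $f$ we have $P_n*(\rho f)\to\rho f$ and $\rho_n\to\rho$
in $L^1$. So $M_nf\to f$ boundedly and in $\rho$-measure. By density and
\eqref{square}, $M_nf\to f$ in $L^1(\rho\,dx\,dt)$ for every $f$ in that
space, and in particular for $f=v$.
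\end{proof}

The function $\rho_n$ is jointly continuous and positive. By \eqref{global},
$t\mapsto\rho_n(t,\cdot)$ is the integral of an integrable function with
values in $C^p$ of any ball, for every $p$. The same follows for $u_n$. We may
therefore differentiate $u_n$ and $\nabla u_n$ along absolutely continuous
paths by the chain rule. Here is the identity on which the proof rests.

\begin{lemma}\label{identity}
Let $w_n=v_{n+1}-v_n$. For almost every $t$ and all $x$,
\[
w_n=\lambda_n^2\,\partial_tu_n+r_n,\qquad
|r_n|+\lambda_n|\nabla r_n|\le C\lambda_n(g_n+g_{n+1}).
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_n$. By \eqref{kernel},
$\rho_{n+1}=(1-\lambda^2\Delta)\rho_n$ and
$\rho_{n+1}v_{n+1}=(1-\lambda^2\Delta)(\rho_nv_n)$. Subtracting $v_n$ times
the first equation from the second, and dividing by $\rho_n$, gives
\[
\bigl(1-\lambda^2(\dv u_n+|u_n|^2)\bigr)w_n
=-\lambda^2\bigl(\Delta v_n+2(u_n\cdot\nabla)v_n\bigr).
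\]
The curl of $v_n$ is
\[
\Omega_{ab}=\partial_av_{n,b}-\partial_bv_{n,a}
=M_n(\omega_{ab}/\rho)-u_{n,a}v_{n,b}+u_{n,b}v_{n,a},
\]
and $\Delta v_n=\nabla\dv v_n+\dv\Omega$, where
$(\dv\Omega)_b=\sum_a\partial_a\Omega_{ab}$. Averaging \eqref{global} gives
$\partial_t\log\rho_n+\dv v_n+u_n\cdot v_n=M_nh$. Hence
\[
-\nabla\dv v_n=\partial_tu_n+\nabla(u_n\cdot v_n-M_nh).
\]
The identity therefore holds with
\[
\lambda^{-2}r_n=\nabla(u_n\cdot v_n-M_nh)-\dv\Omega
-2(u_n\cdot\nabla)v_n+(\dv u_n+|u_n|^2)\,w_n.
\]
By \eqref{point} and \eqref{deriv}, for $p=0,1,2$,
\begin{gather*}
\lambda^p|\nabla^pU_n|\le Cg_n^{1/2},\qquad
\lambda^p|\nabla^pw_n|\le C(g_n+g_{n+1})^{1/2},\\
\lambda^p\bigl(|\nabla^p\Omega|+|\nabla^pM_nh|\bigr)\le Cg_n.
\end{gather*}
Since $\lambda|u_n|\le C$, we also have
$\lambda^{p+1}|\nabla^p(\dv u_n+|u_n|^2)|\le Cg_n^{1/2}$ for $p=0,1$.
Inserting these bounds proves the estimate.
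\end{proof}

To exploit a time derivative we must integrate by parts, and for this we need
a suitable norm. For $f$ on a compact interval $I$, let
\[
[f]_I=\sup\Bigl(\sum_i|f(s_{i+1})-f(s_i)|^2\Bigr)^{1/2},
\]
the supremum being over partitions of $I$. This seminorm lies between the
oscillation and the total variation. The sum of $[f]_J^2$ over nonoverlapping
intervals $J\subset I$ is at most $[f]_I^2$. An integral sign inside the
brackets denotes a primitive in time.

\begin{lemma}\label{young}
Let $\lambda>0$. Let $G,W$ be matrix-valued functions on $I$, with $G$
absolutely continuous, such that almost everywhere
\[
|G|\le\lambda f,\qquad |W|\le f/\lambda,\qquad |W-\dot G|\le q.
\]
Then for every absolutely continuous $Z$,
\[
\Bigl[\int WZ\Bigr]_I\le
C\bigl(\|f\|_{L^2(I)}+\|q\|_{L^1(I)}\bigr)\bigl(\sup_I|Z|+[Z]_I\bigr),
\]
with $C$ independent of $\lambda$ and $I$.
\end{lemma}

\begin{proof}
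If $|I|\le\lambda^2$, then $\int_I|W|\le\|f\|_{L^2(I)}$, which suffices.
Otherwise replace $W$ by $\dot G$, at a cost of $\|q\|_{L^1(I)}\sup|Z|$. Cut
$I$ into cells $J$ of length between $\lambda^2/2$ and $\lambda^2$, and put
\[
\mu_J=\sup_J|G|+\int_J|\dot G|,\qquad \mu^2=\sum_J\mu_J^2.
\]
Then
\[
\mu_J\le\frac1{|J|}\int_J|G|+2\int_J|\dot G|
\le C\bigl(\|f\|_{L^2(J)}+\|q\|_{L^1(J)}\bigr),
\]
so $\mu\le C(\|f\|_{L^2(I)}+\|q\|_{L^1(I)})$.

Consider a partition of $I$. Its intervals lying within a cell $J$ contribute
in total at most $\mu_J^2$ to the sum of squared increments of $G$. Any other
interval, starting in a cell $J$ and ending in a cell $J'$, contributes at
most $2\mu_J^2+2\mu_{J'}^2$, and each cell plays each of these two roles at
most once. Hence $[G]_I^2\le5\mu^2$. Since also $\sup|G|\le\mu$, we get
$[GZ]_I\le3\mu(\sup|Z|+[Z]_I)$.

It remains to bound $\int G\dot Z$. If $[s,t]$ lies in a cell $J$, then
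\[
\Bigl|\int_s^tG\dot Z\Bigr|
=\Bigl|G(t)\bigl(Z(t)-Z(s)\bigr)-\int_s^t\dot G\,\bigl(Z-Z(s)\bigr)\Bigr|
\le\mu_J[Z]_{[s,t]}.
\]
Cutting an arbitrary interval $I'\subset I$ along the cells and using
Cauchy--Schwarz gives $|\int_{I'}G\dot Z|\le\mu[Z]_{I'}$. Summing squares over
a partition gives $[\int G\dot Z]_I\le\mu[Z]_I$.
\end{proof}

Now let $X,Y$ be as in (U), and put $Z=X-Y$ and
\[
S(t)=\sum_{n\ge0}\sigma_n(t,X_t)^2,\qquad
q_n(t)=\sum_{\gamma\in\{X,Y\}}
\Bigl((g_n+g_{n+1})(t,\gamma_t)+|\dot\gamma_t|^2\Bigr).
\]
By Lemma~\ref{averages}, almost surely all these functions are integrable in
time. Also, along a subsequence, almost surely $v_n(t,X_t)\to\dot X_t$ and
$v_n(t,Y_t)\to\dot Y_t$ in $L^1(0,T)$. Fix such a pair of paths.

\begin{lemma}\label{double}
There is $c>0$, depending only on $d$ and $T$, with the following property. If
$m\ge1$ and $|Z|$ goes from $\lambda_{m+1}$ to $\lambda_m$ during an interval
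$I$, without exceeding $\lambda_m$, then
\[
\kappa:=\int_I\Bigl((m+1)S+\sum_{n\ge0}\min(1,2^{m-n})\,q_n\Bigr)dt\ge c.
\]
\end{lemma}

\begin{proof}
We use the decomposition $v=v_0+\sum_nw_n$. Write $Q_n=\int_Iq_n$, and let
$s_n$ be the $L^2(I)$ norm of $\sigma_n(t,X_t)$. By \eqref{deriv} and
steadiness,
\[
\int_I|v_0(t,X_t)-v_0(t,Y_t)|\,dt\le C\lambda_ms_0.
\]

Suppose $n<m$. Then $w_n(t,X_t)-w_n(t,Y_t)=W(t)Z_t$, where we define
\[
W=\int_0^1\nabla w_n(t,Y_t+\theta Z_t)\,d\theta,\qquad
G=\lambda_n^2\int_0^1\nabla u_n(t,Y_t+\theta Z_t)\,d\theta.
\]
The segment from $Y_t$ to $X_t$ has length at most $\lambda_{n+1}$, so
steadiness applies on it at both levels $n$ and $n+1$. By \eqref{deriv},
\[
|G|\le C\lambda_n\sigma_n(t,X_t),\qquad
|W|\le C\lambda_n^{-1}(\sigma_n+\sigma_{n+1})(t,X_t).
\]
By Lemma~\ref{identity} and the chain rule,
\[
W-\dot G=\int_0^1\Bigl(\nabla r_n
-\lambda_n^2\bigl((\dot Y+\theta\dot Z)\cdot\nabla\bigr)\nabla u_n\Bigr)
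(t,Y_t+\theta Z_t)\,d\theta.
\]
This is at most $Cq_n$ in norm, because
$\lambda_n^2|\nabla^2u_n|\le Cg_n^{1/2}$. Lemma~\ref{young} yields
\begin{equation}\label{low}
\Bigl[\int\bigl(w_n(t,X_t)-w_n(t,Y_t)\bigr)\Bigr]_I
\le C(s_n+s_{n+1}+Q_n)(\lambda_m+[Z]_I).
\end{equation}

For $n\ge m$ we treat the two paths separately. Take
$W=w_n(t,X_t)/\lambda_n$ and $G=\lambda_nu_n(t,X_t)$. Then
$|G|\le\lambda_nq_n^{1/2}$, $|W|\le Cq_n^{1/2}/\lambda_n$, and
\[
|W-\dot G|=\bigl|r_n/\lambda_n-\lambda_n(\dot X\cdot\nabla)u_n\bigr|\le Cq_n.
\]
Lemma~\ref{young}, with the constant $1$ in place of $Z$, yields
\begin{equation}\label{high}
\Bigl[\int w_n(t,X_t)\Bigr]_I\le C\lambda_n(Q_n^{1/2}+Q_n),
\end{equation}
and likewise for $Y$. This estimate holds for every $n$ and every interval,
whatever the size of $Z$.

Add these estimates and pass to the limit along the chosen subsequence. By
Cauchy--Schwarz, $\sum_{n\le m}s_n\le\kappa^{1/2}$ and
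$\sum_{n\ge m}2^{m-n}Q_n^{1/2}\le(2\kappa)^{1/2}$. Therefore
\[
[Z]_I\le C(\kappa^{1/2}+\kappa)(\lambda_m+[Z]_I).
\]
But $\lambda_m/2\le[Z]_I<\infty$, so $1\le3C(\kappa^{1/2}+\kappa)$.
\end{proof}

\begin{proof}[Proof of (U)]
Let $\mathcal E_N$ be the event that $\sup|Z|\ge\lambda_N$. On it, for
$m\ge N$, let $t_m$ be the first time at which $|Z|=\lambda_m$. Apply
Lemma~\ref{double} to $[t_{m+1},t_m]$ for $N\le m<2N$, add, and divide by $N$.
With $J_N=[t_{2N},t_N]$ we obtain
\[
c\le\int_{J_N}\Xi_N\,dt,\qquad
\Xi_N=2S+\frac1N\sum_{n\ge0}\min(1,2^{2N-n})\,q_n.
\]
Set $J_N=\emptyset$ outside $\mathcal E_N$. The times $t_m$ decrease to a
limit, so $|J_N|\to0$ almost surely, and hence $\E|J_N|\to0$.

The $\Xi_N$ are uniformly integrable with respect to $dt\,d\mathbb P$. Indeed,
$S$, $|\dot X|^2$ and $|\dot Y|^2$ are integrable. For any $a>0$ we have
$g_n\le a+M_n(g-a)_+$, and by \eqref{square}
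\[
\E\int_0^TM_n(g-a)_+(t,X_t)\,dt\le C\int_0^T\!\!\int\rho\,(g-a)_+.
\]
The right side is independent of $n$ and tends to $0$ as $a\to\infty$, and the
same bound holds for $Y$. So the $q_n$ are uniformly integrable. Their
coefficients in $\Xi_N$ add up to $(2N+2)/N\le4$, which proves the claim.

It follows that
$c\,\mathbb P(\mathcal E_N)\le\E\int_{J_N}\Xi_N\,dt\to0$. The events
$\mathcal E_N$ increase to the event that $X\ne Y$, which therefore has
probability zero. This proves (U), and with it Theorem~\ref{main}.
\end{proof}

The passage back to quantum mechanics is short.

\begin{proof}[Proof of Theorem~\ref{quantum}]
(a) For almost every $t$, $\psi_t$ is locally in $H^1$. With
$B_{ab}=\partial_aA_b-\partial_bA_a$ we have
\[
\nabla\rho=2\operatorname{Re}\psi^*D\psi,\qquad
\omega_{ab}=2\im\,(D_a\psi)^*D_b\psi-B_{ab}\,\rho.
\]
For smooth $\psi$ these follow by differentiation, the second derivatives
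canceling in $\omega$. They extend to $H^1_{\rm loc}$ by density. Since
$D\psi=0$ almost everywhere on $\{\psi=0\}$, \eqref{hyp} holds with
$g=4|D\psi|^2/\rho+|B|$ where $\rho>0$, and $g=0$ elsewhere. Also
$\rho|v|^2\le|D\psi|^2$.

(b) Energy conservation and the bound on $V_-$ give
$\sup_t\|D\psi_t\|<\infty$. The curve $\psi_t$ is continuous in the form
domain and continuously differentiable in its dual. Multiplication by a real
$f\in C_c^\infty(\R^d)$ is bounded on the form domain. Since $V$ is Hermitian,
\[
\frac d{dt}\langle\psi_t,f\psi_t\rangle
=\im\langle D(f\psi_t),D\psi_t\rangle=\int\nabla f\cdot j.
\]
This is \eqref{cont}, so (a) applies. By uniqueness, the flows on different
time intervals agree.

(c) The norms $\|D\psi_t^k\|$ are bounded uniformly in $k$ and $t$. Thus
$\psi_0$ has finite energy, $\psi^k_t\to\psi_t$ in $L^2$ uniformly in $t$, and
$D\psi^k_t\rightharpoonup D\psi_t$ for each $t$. Let $\eta^k$ be the law of
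the equivariant process for $\psi^k$. The initial laws converge and
$\E\int|\dot X^k|^2dt$ is bounded, so the $\eta^k$ are tight in
$C([0,T];\R^d)$. Let $\eta$ be the limit of a subsequence. Its marginals are
$|\psi_t|^2dx$.

Choose a single weight $\chi$ with $\chi^2|B|$ bounded, and use it to form the
averaged fields $v_n^k$ and $v_n$. The integrals in \eqref{global} are then
bounded uniformly in $k$. For a vector field $f$ and a path $\gamma$ put
\[
\delta_f(\gamma)=\min\Bigl(1,\ \sup_t\Bigl|\gamma_t-\gamma_0
-\int_0^tf(s,\gamma_s)\,ds\Bigr|\Bigr).
\]
Let $\mathcal B_R$ be the set of paths staying in $|x|\le R$. By tightness,
$\varepsilon_R=\sup_k\eta^k(\mathcal B_R^c)\to0$ as $R\to\infty$. Sum
\eqref{high}, with $I=[0,T]$ and $Y=X=X^k$, over the levels from $n$ onward.
By \eqref{square},
\[
\int_{\mathcal B_R}\delta_{v_n^k}\,d\eta^k\le C_R\lambda_n
\qquad\hbox{for all }k.
\]

For fixed $n$, the averaged densities converge uniformly as $k\to\infty$, and
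their limit is bounded below on $[0,T]\times\{|x|\le R\}$. The averaged
currents converge pointwise, and they and their gradients are uniformly
bounded. Hence $\int_0^T\sup_{|x|\le R}|v_n^k-v_n|\,dt\to0$. Since
$\delta_{v_n}$ is continuous on path space, we obtain
$\int\delta_{v_n}\,d\eta\le\varepsilon_R+C_R\lambda_n$. By
Lemma~\ref{averages}, $\delta_{v_n}\to\delta_v$ in $\eta$-probability. Letting
$n\to\infty$ and then $R\to\infty$ gives $\delta_v=0$ almost surely. By
Theorem~\ref{main}(b), $\eta$ is the law of $\Phi(X_0)$, and so the whole
sequence $\eta^k$ converges to it.

Finally, let $\varrho$ be the supremum distance on paths, truncated at $1$.
Given $\varepsilon>0$, choose a continuous map $\Psi$ from $\R^d$ to paths
with $\int\varrho(\Phi,\Psi)|\psi_0|^2<\varepsilon$. Then
\[
\int\varrho(\Phi^k,\Psi)|\psi^k_0|^2
=\int\varrho\bigl(\gamma,\Psi(\gamma_0)\bigr)\,d\eta^k
\longrightarrow\int\varrho(\Phi,\Psi)|\psi_0|^2.
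\]
Since $|\psi_0^k|^2\to|\psi_0|^2$ in $L^1$, it follows that
$\limsup_k\int\varrho(\Phi^k,\Phi)|\psi_0|^2\le2\varepsilon$.
\end{proof}

It remains to see determinism fail. The mechanism, which goes back to Depauw
\cite{Depauw}, is complete mixing in finite time, run backward. I use the
smooth mixers of Alberti, Crippa and Mazzucato \cite{ACM}, in the form stated
in \cite[Theorem 4.1]{BDL}. There are smooth divergence-free vector fields
$b_n(s,x)$ and smooth functions $\theta_n(s,x)$ on $[0,1]\times\R^2$, all
supported in one compact subset of $(0,1)^2$ in $x$, such that
\begin{gather*}
\partial_s\theta_n+b_n\cdot\nabla\theta_n=0,\qquad
\theta_n(1,\cdot)=\theta_{n+1}(0,\cdot),\\
|b_n|\le C5^{-n},\qquad|\nabla b_n|\le C,\\
\int\theta_n\,dx=0,\qquad\|\theta_n\|_{L^2}=1,\qquad
\|\theta_n\|_{\dot H^{-1}}\le C5^{-n},
\end{gather*}
for every $s$. The task is to realize them as Bohmian velocities at the least
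cost in energy.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Take $\tau_n=2^{-n}$ or $\tau_n=n^{-2}$. Divide $[0,T)$, where
$T=\sum_{n\ge n_0}\tau_n$, into consecutive intervals $I_n$ of length
$\tau_n$, $n\ge n_0$. Choose smooth real $\beta_n$, compactly supported in the
interior of $I_n$, with $\int\beta_n^2=1$ and $|\beta_n|\le C\tau_n^{-1/2}$.
For $t\in I_n$, evaluate $b_n$ and $\theta_n$ at $s=\int_0^t\beta_n^2$, and
put $b=\beta_n^2b_n$ and $\theta=\theta_n$. Then $b$ is smooth for $t<T$ and
transports $\theta$, and $\theta(t,\cdot)\rightharpoonup0$ in $L^2$ as
$t\to T$.

Let $\zeta\in C_c^\infty((0,1)^2)$ be real and equal to $1$ on the supports of
the $b_n$. For $t\in I_n$ define $z\in\mathbb C^4$ by
\[
z_a^\pm=\tfrac12\beta_n\,(5^{-n}\zeta\pm b_{n,a})\,e^{\pm i5^nx_a},
\qquad a=1,2.
\]
Then
\begin{gather*}
\im z^*\partial_az=5^n\bigl(|z_a^+|^2-|z_a^-|^2\bigr)=\beta_n^2b_{n,a},\\
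|z|\le C5^{-n}\tau_n^{-1/2},\qquad|\nabla z|\le C\tau_n^{-1/2}.
\end{gather*}
Fix $n_0$ so large that $|z|\le1/2$, and set $z=0$ at $t=T$. Let $F(x)>0$ be
smooth and normalized in $L^2$, constant on the unit square, and proportional
to $e^{-|x|}$ for large $|x|$. Put
\[
\psi=F\,\bigl(\sqrt{1-|z|^2},\,z\bigr).
\]
Then $\rho=F^2$ and $v=b$. Since $F$ is constant on the support of $b$,
\eqref{cont} holds. For $\Theta=i\partial_t\psi+\frac12\Delta\psi$, this says
precisely that $\psi^*\Theta$ is real. Hence
\[
V=\frac{\Theta\psi^*+\psi\Theta^*}{|\psi|^2}
-\frac{(\psi^*\Theta)\,\psi\psi^*}{|\psi|^4}
\]
is Hermitian and satisfies $V\psi=\Theta$. It is smooth and bounded on
$[0,T-\varepsilon]\times\R^2$. If $\tau_n=2^{-n}$, then on $I_n$ we have
$\|\nabla\psi_t\|^2\le C/\tau_n\le2C/(T-t)$. If $\tau_n=n^{-2}$, interpolation
gives $\|\psi_t-\psi_T\|_{H^s}\le Cn5^{-(1-s)n}$ on $I_n$ for $0\le s<1$. In
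both cases $\psi\in C([0,T];L^2)$.

The flow of $b$ is smooth before $T$ and preserves $\rho$. It extends to $T$,
because $\int_0^T\sup|b|\,dt\le C\sum5^{-n}$. Started from $\rho$, it
therefore gives the only law of an equivariant Bohmian process. For bounded
continuous $f$,
\[
\E\bigl(\theta(0,X_0)f(X_T)\bigr)
=\lim_{t\to T}\E\bigl(\theta(t,X_t)f(X_t)\bigr)
=\lim_{t\to T}\int\theta(t,\cdot)fF^2=0.
\]
So $\theta(0,X_0)$ has conditional expectation zero given $X_T$. Since it is
not almost surely zero, $X_0$ is not a function of $X_T$. Replacing $\psi_t$
and $V(t)$ by the complex conjugates of $\psi_{T-t}$ and $V(T-t)$ reverses the
paths and proves the theorem.
\end{proof}

Two limits of these results should be kept in view. Uniqueness holds among
ensembles dominated by $|\psi|^2$, as is usual for rough vector fields. It
does not exclude exceptional individual solutions of \eqref{bohm}. And the
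example uses a matrix potential that is singular at one instant, so it does
not decide what happens to states of infinite energy under a fixed
Hamiltonian.

Within those limits, Bohm's answer to von Neumann needs no special class of
smooth states. For atoms, molecules and particles in boxes, whenever the
energy is finite, the wave function and the initial positions almost surely
fix the whole motion.

\end{document}
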